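\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Poles of Painlev\'e transcendents: edges and corners]{Poles of Painlev\'e transcendents with large parameters: edges, corners and the tritronqu\'ee conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We locate the poles of arbitrary solutions of the fourth and sixth Painlev\'e equations when the parameters grow like $N$ and the monodromy is fixed. Every pole in a compact set of the rescaled variable is determined with error $O(N^{-2})$, including those near the curves on which the Bohr--Sommerfeld rule fails. Near the corners of these curves the poles correspond one to one to poles of a Painlev\'e~I transcendent, which we identify. A special case is the conjecture of Masoero and Roffelsen on the roots of generalised Hermite polynomials, with corrected exponents and constant.
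\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generalised Hermite polynomial $H_{m,n}$ is the Wronskian of the Hermite polynomials $H_m,\dots,H_{m+n-1}$. Its roots are poles of a rational solution of Painlev\'e IV, and they form a deformed rectangular grid \cite{Cl}. Let $m\ge n$, $E=2m+n$ and $\nu=n/E$. Masoero and Roffelsen \cite{MR} proved that the roots, divided by $E^{1/2}$, fill a curvilinear quadrilateral called the elliptic region. On compact subsets of its interior they solve two Bohr--Sommerfeld conditions up to an error $O(E^{-2})$.

That estimate degenerates on the edges of the region, where two turning points collide, and at the corners, where three do. Masoero and Roffelsen conjectured that the roots near a corner reproduce the poles of the tritronqu\'ee solution $Y_T$ of Painlev\'e I,
\begin{equation}\label{PI}
Y''=6Y^2-s .
\end{equation}
This is the solution without poles in $|\arg s|\le 4\pi/5$ \cite{CHT}. We prove the conjecture in the following form.

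\begin{thm}\label{thm:H}
Let $E\to\infty$ with $\nu$ bounded away from $0$, and let $c=c(\nu)$ be the corner of the elliptic region in the first quadrant. For each pole $a$ of $Y_T$ there is exactly one root of $H_{m,n}(E^{1/2}\alpha)$ with
\[
\alpha=c-\kappa\,a\,E^{-4/5}+O(E^{-6/5}),
\]
and every root at distance $O(E^{-4/5})$ from $c$ is one of these. Here
\begin{equation}\label{kappaH}
\kappa^5=\frac{2c^3(2+c^2)^3}{(1+3\nu^2-c^4)(c^4+4c^2+3\nu^2+1)^2},
\end{equation}
$\kappa$ is continuous in $\nu$, and $\arg\kappa=-3\pi/4$ at $\nu=1/3$.
\end{thm}

In the arXiv text of \cite{MR}, which we follow, the conjecture has the exponents $2/5$ and $3/5$, and $\kappa^5$ has the opposite sign and no square in the denominator. These have to be amended as above. As a check, $H_{2,2}$ is proportional to $4z^4+3$, so $|\alpha|\approx0.38$, and the first pole $a\approx-2.384$ gives $0.36$.

Neither rationality nor the particular equation is essential. We consider any sequence of solutions of Painlev\'e IV or VI with the same monodromy and with parameters of size $N\to\infty$, such as the iterates of one solution under B\"acklund translations. No genericity of the monodromy is assumed. Our main results are the following.
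\begin{enumerate}
\item Every pole in a compact set is within $O(N^{-2})$ of a solution of quantisation conditions which involve only polynomial oscillators, and conversely (Theorem \ref{thm:main}).
\item In the bulk and along the edges these are Bohr--Sommerfeld conditions with an explicit Gamma function correction (Theorem \ref{thm:edge}).
\item In a fixed neighbourhood of a corner the poles are labelled by the poles of one solution of \eqref{PI}, which is read off from the monodromy (Theorem \ref{thm:corner}).
\end{enumerate}

The main step is a surgery. We cut the sphere into pieces, one for each cluster of turning points, replace each piece by a polynomial oscillator, and glue the oscillators by M\"obius maps. The result is an equation of the original type whose monodromy is known exactly. The surgery changes the conformal structure by $O(N^{-2})$, however close the turning points are.

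Section \ref{sec:res} contains the statements. Section \ref{sec:poles} relates poles to linear oscillators. Section \ref{sec:wkb} finds their possible limits by the WKB method, and Section \ref{sec:glue} carries out the surgery. Edges and corners are treated in Section \ref{sec:crit}, using formulae collected in the appendix.

\subsection*{Note on the Literature}
Rational solutions of Painlev\'e IV were analysed away from edges and corners in \cite{Bu,MR,BM2}. Edges and corners were treated for rational solutions of Painlev\'e II in \cite{BM1}, and the tritronqu\'ee solution has a similar role in \cite{DGK,BT}. For general solutions, see \cite{KK2} on the limit from Painlev\'e II to I, \cite{KT} on the formal reduction to Painlev\'e I, and \cite{BLMP} on B\"acklund iterates for Painlev\'e III near the origin. The poles of Painlev\'e VI near its fixed singularities are reviewed in \cite{Gu}.

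The description of poles by oscillators comes from \cite{Ma,MR1,DK}, and framed monodromy from \cite{FG,AlB}. For simple turning points the relation between cross-ratios and periods is that of \cite{GMN,Al}. Polynomial comparison equations are classical \cite{Ol,Si}. Our gluing is in the spirit of Nevanlinna's surfaces \cite{Ne} and of grafting for meromorphic projective structures \cite{GM,GG}.

\section{Results}\label{sec:res}

\subsection{Oscillators and Framed Monodromy}
In \emph{case IV} we consider
\[
y''=\frac{y'^2}{2y}+6y^3+8ty^2+2(t^2-\theta_\infty)y-\frac{\theta_0^2}{2y},
\]
so that $2y$ solves Painlev\'e IV in its usual form. In \emph{case VI} we consider Painlev\'e VI with the standard parameters $\frac12(\theta_\infty^2,-\theta_0^2,\theta_1^2,1-\theta_t^2)$, and $t$ lies in the universal cover of $\mathbb C\setminus\{0,1\}$. The poles of $y$ have residue $-\epsilon/2$ in case IV and $\epsilon t(t-1)/\theta_\infty$ in case VI, where $\epsilon=\pm1$. We fix either sign, and ``pole'' will mean a pole with that residue.

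Let $\vt$ be the vector $\theta$ with $\theta_\infty$ replaced by $\theta_\infty-\epsilon$. An \emph{oscillator with exponents} $\vt$ is an equation $\psi''=U(z;t,b,\vt)\psi$, where
\begin{align*}
U&=(z+t)^2-\vt_\infty+\frac bz+\frac{\vt_0^2-1}{4z^2}&&\text{(IV)},\\
U&=\sum_{\sigma=0,1,t}\frac{\vt_\sigma^2-1}{4(z-\sigma)^2}+\frac{\vt_\infty^2-\vt_0^2-\vt_1^2-\vt_t^2+2}{4z(z-1)}+\frac b{z(z-1)(z-t)}&&\text{(VI)}.
\end{align*}
All singular points are regular, except $\infty$ in case IV. At the regular ones we assume $\re\theta_\sigma>0$ and $\re\vt_\sigma>0$.

The \emph{marked points} are the regular singular points and, in case IV, the Stokes sectors $\Sigma_j=\{|\arg z-j\pi/2|<\pi/4\}$. Each lift $v$ of a marked point to the universal cover of the punctured sphere has a subdominant solution, unique up to a factor. A ratio $f$ of two independent solutions therefore has an asymptotic value $\m(v)\in\mathbb P^1$ at $v$. The function $\m$, together with the monodromy of $f$ and up to M\"obius maps, is the \emph{framed monodromy}.

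\begin{pro}\label{pro:poles}
Each solution $y$ has a framed monodromy $\m$ with the following properties.
\begin{enumerate}
\item[(a)] A point $t$ is a pole of $y$ if and only if $U(z;t,b,\vt)$ has framed monodromy $\m$ for some $b$. This $b$ is unique, and every oscillator arises in this way from some solution.
\item[(b)] If an oscillator with exponents $\vt'$ has framed monodromy $\m$, then $\vt'-\vt$ is an integer vector with even sum.
\end{enumerate}
\end{pro}

Put $\nu=\vt/N$, which from now on is a vector. In case IV put $t=N^{1/2}\tau$ and $b=N^{3/2}\beta$, and rescale $z$ by $N^{1/2}$. In case VI put $t=\tau$ and $b=N^2\beta$. The oscillator becomes
\begin{equation}\label{osc}
\psi''=\bigl(N^2V(z;\la)+R\bigr)\psi,\qquad \la=(\tau,\beta,\nu).
\end{equation}
Here $V$ is $U(z;\tau,\beta,\nu)$ with the constants $-1$ and $+2$ deleted from the numerators, and $R$ is the deleted part. Poles will be measured in the variable $\tau$.

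\medskip\noindent\textbf{Standing assumption.}
As $N\to\infty$ along a sequence, the solutions $y_N$ all have the same framed monodromy $\m$. Their scaled exponents $\nu_N$ tend to a real vector $\nu^\circ$, with $\nu^\circ_\sigma>0$ at every regular singular point.

\subsection{Boutroux Potentials and Local Models}
The potential $V$ has four zeros, counted with multiplicity. \emph{Stokes lines} are the level curves of $\re\int\sqrt V\,dz$ issuing from the zeros. \emph{Horizontal trajectories} are the level curves of $\im\int\sqrt V\,dz$.

\begin{defi}
The potential $V^\circ=V(\cdot\,;\la^\circ)$, $\la^\circ=(\tau^\circ,\beta^\circ,\nu^\circ)$, is a \emph{Boutroux potential} if its Stokes lines form a finite connected graph with one face for each marked point. The face must be a punctured disc for a regular singular point, and a domain mapped by $\int\sqrt{V^\circ}dz$ onto a half-plane for a Stokes sector.
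\end{defi}

In case IV these are the Boutroux curves of \cite{MR}, and in case VI they are Strebel's differentials \cite{St}.

Fix a Boutroux potential. Through the midpoint of each Stokes line of finite length passes a horizontal trajectory, which ends at marked points. We call it a \emph{seam}. The seams cut the sphere into \emph{pieces}, each containing one zero. If the zero has order $k-2$, the piece $P$ is a $k$-gon. Its vertices $v_j$, $j\in\Z_k$, are the ends of the horizontal trajectories issuing from the zero. Each side either lies on a seam or is \emph{open}, that is, it lies at infinity between two Stokes sectors. We lift the pieces to the universal cover whenever we evaluate $\m$.

For $\la$ near $\la^\circ$ there is a coordinate $x$ near the zero, holomorphic in $(z,\la)$, such that
\begin{equation}\label{normal}
V\,dz^2=p_P(x)\,dx^2,\qquad p_P(x)=x^{k-2}+g_2x^{k-4}+\dots+g_{k-2}.
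\end{equation}
The $g_i$ are holomorphic in $\la$ and vanish at $\la^\circ$. This is the versal deformation theorem of \cite[Ch.~III]{HM}. We number the vertices so that $v_j$ lies in the direction $\arg x=2\pi j/k$.

Let $e$ be the side from $v_j$ to $v_{j+1}$. On the corresponding sector, away from the origin, choose a primitive $\xi_e$ of $\sqrt{p_P}$ which is holomorphic in $g$ and equals $(-1)^j\frac2kx^{k/2}$ when $g=0$. It continues across $P$ as a primitive of $\sqrt V$. If $e$ and $\bar e$ are the two sides of a seam, then on the seam
\begin{equation}\label{flat}
\xi_e+\xi_{\bar e}=h_e .
\end{equation}
The constant $h_e$ is holomorphic in $\la$, and its value $h_e^\circ$ at $\la^\circ$ lies in $i\mathbb R_{>0}$.

The \emph{local model} of $P$ is the polynomial oscillator
\begin{equation}\label{model}
u''=N^2p_P(x)\,u .
\end{equation}
Let $u_j$ be its subdominant solution in the direction of $v_j$. Let $F_e$ be the multiple of $u_{j+1}/u_j$ with $F_e\sim e^{2N\xi_e}$ as $x\to\infty$ in the sector of $e$.

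\subsection{Uniform Asymptotics}

\begin{defi}\label{def:q}
A parameter $\la$ near $\la^\circ$ is \emph{quantised} if the following hold.
\begin{enumerate}
\item[(i)] For each piece $P$, some ratio $f_P$ of solutions of \eqref{model} has the asymptotic values $\m(v_j)$, $j\in\Z_k$.
\item[(ii)] Write $F_e=M_e\circ f_P$ with $M_e$ a M\"obius map. For each seam the pointwise product $M_eM_{\bar e}$, which is constant, equals $e^{2Nh_e}$.
\end{enumerate}
\end{defi}

These conditions do not depend on the additive constants in the $\xi_e$.

\begin{thm}\label{thm:main}
For each $\tau^\circ$ there is at most one $\beta^\circ$ for which $V^\circ$ is a Boutroux potential. If there is none, the poles of the $y_N$ do not accumulate at $\tau^\circ$.

If there is one, let $\mathcal U$ be any sufficiently small neighbourhood of $\la^\circ$. Then there are a neighbourhood $B$ of $\tau^\circ$ and a constant $C$ such that, for large $N$:
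\begin{enumerate}
\item each quantised $(\tau,\beta,\nu_N)\in\mathcal U$ corresponds to a pole of $y_N$ at distance at most $CN^{-2}$ from $\tau$;
\item this correspondence is injective, and its image contains all poles of $y_N$ in $B$.
\end{enumerate}
\end{thm}

Finitely many such neighbourhoods account for all poles in a compact set. The next two theorems make the conditions explicit, except when $V^\circ$ has a zero of order four. That case requires a relation $\sum\pm\nu^\circ_\sigma=0$, and its local model is a quartic oscillator.

\subsection{Edge Asymptotics}
Suppose that the zeros of $V^\circ$ are simple or double. At a double zero $p_P=x^2+g_2$. Given $\la$, replace $x$ by $ix$ if necessary so that $\re g_2\le0$. Divide $P$ by the \emph{diagonal} $d$ from $v_1$ to $v_3$. Assign the zero $\sqrt{-g_2}$ (principal value) to the triangle containing $v_0$, and the opposite zero to the other triangle.

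Seams and diagonals, together called \emph{arcs}, now give a triangulation with one zero of $V$ in each triangle. For an arc $e$ put
\[
Z_e=\frac1{\pi i}\int\sqrt V\,dz,\qquad \re Z_e\ge0,
\]
where the path crosses $e$ and joins the zeros of the two adjacent triangles. For a diagonal this means $Z_d=-g_2/2$.

Let $u,u',v,v'$ be the vertices of these two triangles in anticlockwise order, with $u,v$ the ends of $e$. Let $F$ be a M\"obius map sending $\m(u),\m(v)$ to $0,\infty$, and define the cross-ratio
\[
X_e=-F(\m(v'))/F(\m(u')).
\]
Let $\varepsilon_{de}$ be the number of times $e$ follows $d$ anticlockwise around a triangle, minus the number of times it precedes $d$. Finally, put
\[
\Omega(\ell)=\log\frac{\Gamma(\ell+\frac12)}{\sqrt{2\pi}\,\ell^\ell e^{-\ell}},\qquad\re\ell\ge0 .
\]

\begin{thm}\label{thm:edge}
In this situation $\la$ is quantised if and only if $\m$ takes different values at the two ends of every arc $e$, and
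\begin{equation}\label{BS}
X_e=\exp\Bigl(2\pi iNZ_e-\sum_{\text{diagonals }d}\varepsilon_{de}\,\Omega(NZ_d)\Bigr).
\end{equation}
\end{thm}

In the bulk there are no diagonals and \eqref{BS} is the Bohr--Sommerfeld rule. Since $\Omega(\ell)=O(1/\ell)$, the edge formula merges into the bulk formula without loss of accuracy.

\subsection{Corner Asymptotics}
We use the following known description of Painlev\'e I \cite{KK1,Ma}. The solutions of \eqref{PI} correspond bijectively to the tuples $(w_j)_{j\in\Z_5}$ in $\mathbb P^1$ with $w_j\ne w_{j+1}$, up to M\"obius maps. A point $a$ is a pole of the solution if and only if, for some $b$, a ratio of solutions of
\begin{equation}\label{cubic}
u''=(4x^3-2ax-28b)\,u
\end{equation}
has the asymptotic value $w_j$ in the direction $2\pi j/5$ for each $j$. This $b$ is unique. The solution $Y_T$ is the one with $w_1=w_3$ and $w_2=w_4$.

Suppose that $V^\circ$ has a zero of order three. We shall see that for $\nu$ near $\nu^\circ$ the triple zero persists at exactly one nearby point $(\tau_*(\nu),\beta_*(\nu))$. At that zero put
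\begin{equation}\label{kappa}
\kappa(\nu)=\frac{2^{-1/5}\,(dx/dz)^3}{D},\qquad D=V_\beta\,\partial_z\Bigl(\frac{V_\tau}{V_\beta}\Bigr),
\end{equation}
and note that $(dx/dz)^5=V_{zzz}/6$ there.

\begin{thm}\label{thm:corner}
If $\m$ takes equal values at the ends of some seam, the poles of the $y_N$ do not accumulate at $\tau^\circ$. Otherwise let $Y$ be the solution of \eqref{PI} with $w_j=\m(v_j)$, where the $v_j$ are the vertices of the pentagon.

Then there are $\delta>0$ and a neighbourhood $B$ of $\tau^\circ$ such that, for large $N$, each pole $a$ of $Y$ with $|a|<\delta N^{4/5}$ corresponds to a pole of $y_N$ at
\[
\tau=\tau_*(\nu_N)-\kappa(\nu_N)\,a\,N^{-4/5}+O\bigl((1+|a|)^{3/2}N^{-6/5}\bigr).
\]
This correspondence is injective, and its image contains all poles of $y_N$ in $B$.
\end{thm}

\section{Poles and Oscillators}\label{sec:poles}

Proposition \ref{pro:poles} is essentially known \cite{MR1,DK}. We prove it because we need the framing, also in resonant and reducible cases.

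\begin{proof}[Proof of Proposition \ref{pro:poles}]
Given a solution $y$, consider $\psi''=Q\psi$, where
\[
Q=U(z;t,K,\theta)+\frac3{4(z-y)^2}-\frac{yq}{z(z-y)},\qquad y'=2yq-1
\]
in case IV, and
\begin{gather*}
Q=U(z;t,K,\theta)+\frac3{4(z-y)^2}-\frac3{4z(z-1)}-\frac{y(y-1)q}{z(z-1)(z-y)},\\
t(t-1)y'=(y-t)\bigl(2y(y-1)q-2y+1\bigr)
\end{gather*}
in case VI. We choose $K$ so that the constant term of $Q$ at $z=y$ is $q^2$. The monodromy around $y$ is then $-1$.

By the classical isomonodromy theorem \cite{Ok}, a ratio of solutions can be chosen to satisfy $f_t=Af_z$, with $A=\frac z{z-y}$ in case IV and $A=\frac{(y-t)z(z-1)}{t(t-1)(z-y)}$ in case VI. The flow of $\partial_t-A\partial_z$ preserves the marked points. Hence the framed monodromy $\m$ of $Q$ does not depend on $t$.

\emph{The limit at a pole.} The Laurent series of $y$ at a pole $t_0$ has one free coefficient $\gamma$. It multiplies $(t-t_0)^2$ in case IV and is the constant term in case VI. Substituting the series, we find as $t\to t_0$
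\[
q/y\to\epsilon,\quad K+q\to-2\gamma+C\quad\text{(IV)},\qquad
yq\to1-\tfrac12\epsilon\theta_\infty,\quad K\to-\theta_\infty^2\gamma+C\quad\text{(VI)},
\]
with $C$ independent of $\gamma$. Thus $Q\to U(z;t_0,b,\vt)$, where $b$ is the second limit in each case, and $\gamma\mapsto b$ is a bijection.

The monodromy and the subdominant solutions at finite points converge. For the point $\infty$ in case IV, let $t\to t_0$ with $\arg y=\pi/4$. Then $Q=(z+t)^2+O(1)$ uniformly on the four half-axes $|z|\ge1$. On each of them the subdominant solution is the one whose modulus decreases beyond a fixed radius, and this property passes to the limit. In case VI the subdominant solution at $\infty$ is $z^{1-\theta_\infty/2}(1-z/y)^{-1/2}$ times a function holomorphic in a fixed neighbourhood of $\infty$. Its normalised limits are $O(z^{1-\theta_\infty/2})$, so they are subdominant. Therefore the limiting oscillator has framed monodromy $\m$.

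\emph{Uniqueness.} To finish (a) we show that two solutions $y,\tilde y$ with the same $\theta$ and $\m$ coincide. At a generic $t$, take ratios $\psi_1/\psi_2$ and $\tilde\psi_1/\tilde\psi_2$ with the same monodromy and asymptotic values. The function
\[
\Delta=(z-y)(z-\tilde y)(\psi_1\tilde\psi_2-\psi_2\tilde\psi_1)^2
\]
is single-valued and holomorphic on the punctured sphere. Near a marked point we may change both bases by the same matrix so that $\psi_1$ and $\tilde\psi_1$ are subdominant. It follows that $\Delta$ vanishes to second order at each finite singular point. It also follows that at infinity $\Delta=O(1)$ in case IV and $\Delta=O(z^4)$ in case VI. Hence $\Delta=0$, so the ratios coincide and $y=\tilde y$.

\emph{Part (b).} At a regular singular point the monodromy matrix acts on the subdominant solution by $-e^{i\pi\vt_\sigma}$. At $\infty$ in case IV, normalise the subdominant solutions by
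\begin{equation}\label{sj}
s_j\sim z^{(\pm\vt_\infty-1)/2}e^{\mp(z+t)^2/2},\qquad \pm=(-1)^j,\quad j\in\Z .
\end{equation}
If $M$ is the monodromy along a large circle and $W$ is the Wronskian, then
\[
\frac{W(s_0,s_1)\,W(s_2,s_3)}{W(s_1,s_2)\,W(s_3,M^{-1}s_0)}=-e^{i\pi\vt_\infty},
\]
and the left side is unchanged when the $s_j$ are rescaled. The same formulae hold for $Q$, with $\theta$ in place of $\vt$.

Equations with the same framed monodromy have monodromy matrices which agree up to sign. Hence $\vt'_\sigma-\theta_\sigma$ is an integer, and it is odd exactly when the sign at $\sigma$ changes. The product of the matrices is $1$ for an oscillator and $-1$ for $Q$. So $\vt'-\theta$ has odd sum and $\vt'-\vt$ has even sum.
\end{proof}

\section{WKB Asymptotics}\label{sec:wkb}

We use the standard estimate \cite[Ch.~6]{Ol}, \cite[\S4]{MR}. Let $\xi=\int\sqrt V\,dz$. Along a path on which $\re\xi$ is monotone, \eqref{osc} has solutions
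\begin{equation}\label{wkb}
V^{-1/4}e^{\pm N\xi}\bigl(1+O(\rho/N)\bigr),\qquad
\rho=\int\Bigl|\frac RV+\frac{4VV''-5V'^2}{16V^3}\Bigr|\,|d\xi| ,
\end{equation}
provided $\rho$ is bounded, and the estimate may be differentiated. The integral converges at marked points. The solution which decays at such an end is the subdominant one.

A \emph{segment} is an arc joining zeros, with no zero or pole in its interior, whose image under $\xi$ is straight. It is \emph{vertical} if $\re\xi$ is constant on it.

\begin{lem}\label{lem:vert}
Consider a sequence of equations \eqref{osc} with $N\to\infty$, with the same framed monodromy, and with convergent parameters. Suppose that the limit $V_0$ either has the exponents $\nu^\circ$ or is $z^2+\beta/z$ with $\beta\neq0$. Then every segment of $V_0$ is vertical. The same holds for monic cubic potentials with $R=0$.
\end{lem}

\begin{proof}
Choose solutions $\psi_1,\psi_2$ with Wronskian $1$ whose ratio has the fixed asymptotic values $\m$. The solution $s_v=\psi_1-\m(v)\psi_2$, or $s_v=\psi_2$ if $\m(v)=\infty$, is subdominant at $v$. The Wronskians $W(s_u,s_v)$ do not depend on $N$. By Gronwall's inequality the functions
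\[
L_v=N^{-1}\log\bigl(|s_v|+|s_v'|/N\bigr)
\]
are uniformly Lipschitz on compact sets.

Choose a small angle $\varphi$ such that no trajectory $\im(e^{-i\varphi}\xi)=\mathrm{const}$ of $V_0$ is closed or has both ends at zeros or simple poles. Only countably many angles fail. The trajectories issuing from zeros then end at marked points, and the sphere decomposes into strips and half-planes \cite[\S\S10--11]{St}. Closed substrips persist under small changes of the parameters, because trajectories are trapped near marked points. On a strip or half-plane with ends $u,v$, where $\re\xi$ increases towards $v$, \eqref{wkb} gives
\begin{equation}\label{L}
W(s_u,s_v)\ne0,\qquad L_u+L_v=o(1),\qquad L_v=C_N-\re\xi+o(1)
\end{equation}
for some constants $C_N$. By the Lipschitz bound this holds locally uniformly up to the boundary.

Let $z_0$ be a zero of order $k-2$. Let $v_j$, $j\in\Z_k$, be the ends of the trajectories issuing from it, and put $d_j=L_{v_j}(z_0)$. We claim that $d_j\to0$. By \eqref{L} we have $d_j+d_{j+1}\to0$, which proves the claim for odd $k$.

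Suppose that $k$ is even and the claim fails. After renumbering and passing to a subsequence, $d_j\le-d<0$ for all odd $j$. For odd $i,j$ we get $|W(s_{v_i},s_{v_j})|\le Ne^{-2Nd}$. This Wronskian is independent of $N$, so it vanishes, and $s_{v_j}=s_{v_1}$ for all odd $j$.

Since $k$ is even, $\xi=\int_{z_0}^z\sqrt{V_0}\,dz$ is holomorphic near $z_0$. With the appropriate sign of $\xi$, \eqref{L} now gives $L_{v_1}=d_1-\re\xi+o(1)$ on a whole disc around $z_0$. For even $j$ we have $s_{v_0}=A_js_{v_j}+B_js_{v_1}$, with $A_j\neq0$ and $B_j$ independent of $N$. If the disc is small, the first term dominates on the two sectors next to the $j$-th trajectory. Hence $L_{v_0}=-d_1+\re\xi+o(1)$ on the whole disc.

Near any point of a small circle around $z_0$, expand $s_{v_0}$ and $s_{v_1}$ in the basis \eqref{wkb}. Because $L_{v_0}$ and $L_{v_1}$ are asymptotically linear in $\re\xi$, one term is exponentially negligible in each expansion. So the logarithmic derivatives are $\pm N\sqrt{V_0}\,(1+o(1))$, and on the circle
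\[
2N\sqrt{V_0}\,s_{v_0}s_{v_1}=\pm W(s_{v_0},s_{v_1})\,(1+o(1)).
\]
The left side is holomorphic inside the circle and vanishes at $z_0$. This contradicts Rouch\'e's theorem and proves the claim.

Now $s_{v_0},s_{v_1}$ form a basis. So the matrix with columns $(\psi_i,\psi_i'/N)$ and its inverse have norm $e^{o(N)}$ at every zero, and so does the transfer matrix along any segment. Along a non-vertical segment, however, the transfer matrix is exponentially large. To see this, use \eqref{wkb} away from the ends, and Gronwall's inequality on two arbitrarily short end pieces.
\end{proof}

\begin{pro}\label{pro:limit}
Let $\tau_N\to\tau^\circ$, where $\tau_N$ is a pole of $y_N$, and let $\beta_N$ be given by Proposition \ref{pro:poles}. Then $\beta_N$ is bounded, and each limit point gives a Boutroux potential. Moreover, the poles of a fixed solution of \eqref{PI} satisfy $|b|\le C(1+|a|)^{3/2}$.
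\end{pro}

\begin{proof}
Suppose that $\beta_N\to\infty$ along a subsequence. In case IV, rescale $z$ by $|\beta_N|^{1/3}$ and take $N|\beta_N|^{2/3}$ as the large parameter. A subsequence of the potentials tends to $V_0=z^2+\beta/z$ with $|\beta|=1$. A shortest path between two zeros in the metric $|V_0|^{1/2}|dz|$ avoids the simple pole, so $V_0$ has a segment. Rotation by $2\pi/3$ multiplies $V_0\,dz^2$ by a primitive cube root of unity. The segment and its rotated copy therefore cannot both be vertical, contrary to Lemma \ref{lem:vert}. The same argument with the limit $x^3+\beta$ proves the bound for \eqref{cubic}.

In case VI take $N|\beta_N|^{1/2}$ as the large parameter. The limit is a multiple of $1/(z(z-1)(z-\tau^\circ))$, which is the quotient of a flat torus by an involution. It has a non-vertical closed geodesic avoiding the poles. By \eqref{wkb} the trace of the monodromy along this geodesic is unbounded. This is impossible, since the trace is fixed up to sign.

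Now let $\beta_N\to\beta^\circ$, and consider the strips in the proof of Lemma \ref{lem:vert}. Each is crossed by a segment joining the zeros on its two boundary lines, and this segment is vertical. Each half-plane contains a vertical ray issuing from its zero. These are all the Stokes lines. They cut every strip and half-plane in two, and the halves which end at a given marked point fit together into a punctured disc or a half-plane. So $V^\circ$ is a Boutroux potential.
\end{proof}

\begin{lem}\label{lem:unique}
Two Boutroux potentials $V_1,V_2$ with the same $\tau$ and $\nu$ are equal.
\end{lem}

\begin{proof}
Let $V$ be a Boutroux potential. On each face put $G=\re\int\sqrt V\,dz\ge0$, integrating from the boundary. With $H=G\,V_\beta/\sqrt V$ we have $V_\beta\overline V/|V|=2\bar\partial H$. The function $H$ tends to zero on the Stokes lines and grows at most logarithmically at finite singular points. At infinity it is $O(|z|^{-2}\log|z|)$ in case VI. In case IV,
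\[
H=\frac{\re(z+\tau)^2}{2z(z+\tau)}+O(|z|^{-2}\log|z|).
\]
The leading term does not involve $\beta$, and $V_2-V_1$ is a multiple of $V_\beta$. So Stokes' theorem gives
\[
\lim_{r\to\infty}\ \re\int_{|z|<r}\Bigl(\frac{\overline{V_2}}{|V_2|}-\frac{\overline{V_1}}{|V_1|}\Bigr)(V_2-V_1)\,dA=0 .
\]
The real part of the integrand is $(|V_1|+|V_2|)(1-\cos\arg(V_2/V_1))\ge0$. Hence $V_2/V_1$ is positive, so it is constant, and the constant is $1$.
\end{proof}

\section{Gluing the Local Models}\label{sec:glue}

Fix a Boutroux potential $V^\circ$. For a function $h$ on the seams, let $(\partial h)_\sigma$ be the sum of $h_e$ over all ends of seams at the regular singular point $\sigma$. In case IV, let $(\partial h)_\infty$ be the sum over the ends in $\Sigma_1$ and $\Sigma_3$, minus the sum over the ends in $\Sigma_0$ and $\Sigma_2$.

\begin{lem}\label{lem:coord}
For $\la$ near $\la^\circ$, the punctured sphere with the differential $V\,dz^2$ is obtained from the planes $(\mathbb C,p_P\,dx^2)$ as follows. For each side $e$ on a seam remove the half-plane $\im\xi_e>\frac12\im h_e$, and then glue by \eqref{flat}. The functions $(g,h)$ are local coordinates at $\la^\circ$, and $\pi i\nu-\partial h$ depends only on $g$.
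\end{lem}

\begin{proof}
Outside small neighbourhoods of the zeros, the surface at $\la^\circ$ is covered by horizontal strips, half-strips and half-planes. These persist for nearby $\la$, as in Section \ref{sec:wkb}. The relation $\xi_e(x)=\int\sqrt V\,dz$ extends the coordinate $x$ along them. This proves the first statement.

In particular $(g,h)$ determines the flat surface with its marked points, and hence $\la$. If $V^\circ$ has $r$ distinct zeros, there are $4-r$ coefficients $g_i$. There are $r$ seams in case IV and $r+2$ in case VI. The total is the dimension of the $\la$-space, so the injective holomorphic map $\la\mapsto(g,h)$ is a chart.

A loop around a singular point $\sigma$ translates $\int\sqrt V\,dz$ by $\pm\pi i\nu_\sigma$. Along the loop we apply \eqref{flat} at each seam. In between we pass from a side $e$ of a piece to an adjacent side $e'$, and $\xi_e+\xi_{e'}$ is a constant depending only on $g$. This gives the last statement.
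\end{proof}

\begin{pro}\label{pro:glue}
On a fixed neighbourhood of $\la^\circ$ there is, for all large $N$, a holomorphic map
\[
\Theta_N(\tau,\beta,\nu)=\bigl(\tau+O(N^{-2}),\ \beta+O(N^{-2}),\ \nu\bigr)
\]
such that the oscillator \eqref{osc} with parameter $\Theta_N(\la)$ has framed monodromy $\m$ if and only if $\la$ is quantised.
\end{pro}

\begin{proof}
\emph{Step 1: the surface.} Fix a small $\delta>0$ and let $g$ be small. For the model \eqref{model}, the integrand of $\rho$ in \eqref{wkb} is $O(|\xi_e|^{-2})$. Hence
\begin{equation}\label{eta}
F_e=e^{2N\eta_e},\qquad \eta_e=\xi_e+O(N^{-2}|\xi_e|^{-1})
\end{equation}
for $|\xi_e|\ge\delta$ and $-\pi/4\le\arg\xi_e\le5\pi/4$, uniformly in $g$. The same bound holds for the derivative of the error on slightly smaller regions, so $\eta_e$ is a coordinate there.

Repeat the construction of Lemma \ref{lem:coord} with $\eta_e$ in place of $\xi_e$. That is, remove the sets $\im\eta_e>\frac12\im h_e$ and glue by $\eta_e+\eta_{\bar e}=h_e$. The gluing reads
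\begin{equation}\label{mob}
F_eF_{\bar e}=e^{2Nh_e},
\end{equation}
which is a M\"obius relation. So the ratios of solutions of the models define a projective structure on the resulting Riemann surface $S$.

\emph{Step 2: its conformal type.} Map $S$ to the surface of Lemma \ref{lem:coord} by
\[
\xi_e\mapsto\xi_e+\chi(\im\xi_e)\,(\eta_e-\xi_e)
\]
near the seams, and by the identity in $x$ elsewhere. Here $\chi$ is a fixed smooth function equal to $0$ below $\frac16\im h^\circ_e$ and to $1$ above $\frac13\im h_e^\circ$. This map respects the gluings. By \eqref{eta} it is quasiconformal, with Beltrami coefficient $O(N^{-2}|\xi_e|^{-1})$ supported in strips along the seams.

Hence $S$ is a punctured sphere, and the inverse map is a quasiconformal homeomorphism $\Phi$ of the $z$-sphere. In case VI we normalise $\Phi$ to fix $0,1,\infty$. Then \cite{AB}
\begin{equation}\label{Phi}
\Phi(z)=z+O(N^{-2})
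\end{equation}
locally uniformly. In case IV the Beltrami coefficient is $O(N^{-2}(1+|z|)^{-2})$, so its norm in every $L^p$ with $p>1$ is $O(N^{-2})$. The Neumann series for the principal solution then gives \eqref{Phi} uniformly on $\mathbb C$, and we subtract a constant so that $\Phi(0)=0$.

In the uniformising coordinate the projective structure is given by an equation $\psi''=Q\psi$, with $Q$ holomorphic away from the punctures.

\emph{Step 3: the singular points.} Let $e,e'$ be the sides of a piece at a vertex $v$, with $F_e\to\infty$ at $v$. By \eqref{eta},
\begin{equation}\label{vertex}
F_e=e^{2N(\xi_e+\xi_{e'})}/F_{e'}+\mathrm{const},
\end{equation}
where $\xi_e+\xi_{e'}$ is constant. Continue $F=F_e$ and $\xi=\xi_e$ across the pieces which meet at $v$. By \eqref{eta}, \eqref{mob} and \eqref{vertex},
\begin{equation}\label{logF}
\log F\circ\Phi=2N\xi+o(1)
\end{equation}
as $\re\xi\to+\infty$ with $\im\xi$ bounded and $N$ fixed. If $e$ is an open side, \eqref{logF} holds as $\xi\to\infty$ in a sector of opening greater than $\pi$ which contains the upper half-plane.

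Let $v$ be a regular singular point $\sigma$, and put $\vt_\sigma=N\nu_\sigma$. A loop around $v$ acts on $F$ by an affine map, and it shifts $\log F$ by $-2\pi i\vt_\sigma+o(1)$. There is a function $F^\sharp(w)$ with the same affine monodromy, equal to $w^{-\vt_\sigma}+C$ if $\vt_\sigma\notin\Z$ and to $w^{-\vt_\sigma}+C\log w$ otherwise. Both $\log F$ and $\log F^\sharp$ map a region covering more than one turn univalently onto a half-strip, and they induce the same identification on it. So $F=F^\sharp(w)$ defines a local coordinate $w$ at $v$. Hence $Q$ has a regular singular point with exponent exactly $N\nu_\sigma$, at which the asymptotic value is $F=\infty$. In case VI this shows that $Q$ has the form \eqref{osc}, with parameter $\la'=(\tau',\beta',\nu)$ and $\tau'=\Phi(\tau)$.

In case IV apply \eqref{logF} to the four open sides. By \eqref{Phi}, $\log F=\pm Nz^2+O(z)$ on four overlapping sectors. We have $Q=\frac14((\log F)')^2-\frac12\{\log F,z\}$, where the braces denote the Schwarzian derivative. Cauchy's estimates then give $Q=N^2z^2+O(z)$. So $Q$ again has the form \eqref{osc}, with some parameter $\la'$.

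By \eqref{sj}, $\log F=2N\xi'+o(1)$ on each of the four sectors, where $\xi'$ is a primitive of $\sqrt{V(\cdot\,;\la')}$. Thus $\xi'\circ\Phi=\xi+o(1)$. Comparing the terms of order $z$ and using \eqref{Phi}, we get $\tau'=\tau+O(N^{-2})$. On overlapping sectors, the sum of the two primitives $\xi'$ is the same constant as the sum of the two primitives $\xi$. The alternating sum of these four constants is $\pm\pi i\nu_\infty$, so $\nu'_\infty=\nu_\infty$.

\emph{Step 4: the map $\Theta_N$.} Put $\Theta_N(\la)=\la'$. On a fixed disc around a zero of $V^\circ$ the map $\Phi$ is conformal, and
\[
Q(\Phi)\,\Phi'^2=N^2V(z;\la)-\tfrac12\{x,z\}+\tfrac12\{\Phi,z\}.
\]
By \eqref{Phi}, $V(z;\la')=V(z;\la)+O(N^{-2})$ on a smaller disc. Therefore $\beta'=\beta+O(N^{-2})$.

To see that $\Theta_N$ is holomorphic, map the fixed flat surface of $\la^\circ$ to $S$ as follows. Use the identity in $x$ near the zeros. Near each seam use $\eta_e=\xi_e^\circ+\frac12(h_e-h_e^\circ)$, and along each open side use $\xi_e=\xi_e^\circ$. Interpolate with fixed cut-off functions, working in the coordinates $\xi_e$ away from the zeros. In these coordinates the prescriptions differ by functions with small $C^1$ norm. So the map is quasiconformal, and its Beltrami coefficient is holomorphic in $\la$. By \cite{AB} the uniformising coordinate is holomorphic in $\la$, and hence so is $Q$.

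\emph{Step 5: the monodromy.} A ratio $f$ of solutions of $\psi''=Q\psi$ restricts on each piece to a ratio $f_P$ of solutions of the model, with the same asymptotic values at the vertices. Conversely, ratios $f_P$ fit together into one function exactly when they are compatible with \eqref{mob}. So $f$ can be chosen with asymptotic values $\m$ if and only if (i) and (ii) hold. These values determine the monodromy of $f$, since at least three of them are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first two assertions follow from Lemma \ref{lem:unique} and Proposition \ref{pro:limit}. By Proposition \ref{pro:glue} and Cauchy's estimates, for large $N$ the map $\Theta_N$ is injective on $\mathcal U$, and its image contains a fixed neighbourhood $\mathcal U'$ of $\la^\circ$. By Proposition \ref{pro:poles} it takes distinct quantised points with $\nu=\nu_N$ to distinct poles of $y_N$. By Proposition \ref{pro:limit} and Lemma \ref{lem:unique}, if $B$ is small and $N$ is large, every pole in $B$ has its parameter in $\mathcal U'$. That parameter is then the image of a quantised point.
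\end{proof}

\section{Edge and Corner Asymptotics}\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
We compute the cross-ratios of the oscillator $\Theta_N(\la)$. Change the additive constants so that each $\xi_e$ vanishes at the zero of its triangle. Then $h_e=\pi iZ_e$.

By the appendix, the ends of a diagonal have different asymptotic values, and its cross-ratio is $e^{2\pi iNZ_d}$. The appendix also gives the value of $F_e$ at the third vertex of its triangle. This value is $-i$ for a simple zero. It is $-ie^{\pm\Omega(NZ_d)}$ for a double zero, with the upper sign when $e$ follows $d$. By \eqref{mob} the cross-ratio of a seam is
\[
-\frac{F_e(v')}{F_e(u')}=-\frac{e^{2Nh_e}}{F_e(u')\,F_{\bar e}(v')},
\]
which is the right side of \eqref{BS}.

Values which differ at the ends of every arc are determined, up to a M\"obius map, by their cross-ratios, as one sees by passing from triangle to triangle. The theorem now follows from Proposition \ref{pro:glue}.
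\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
Consecutive asymptotic values of \eqref{model} are different, which gives the first assertion. Assume from now on that $\m$ separates the ends of each seam.

\emph{Coordinates.} There are two pieces, a pentagon and a triangle, so there are as many seams as exponents. We claim that $\partial$ maps the integer functions on the seams bijectively onto the integer vectors with even sum. A character which is trivial on the image gives a function $\chi$ from the marked points to $\mathbb R/\Z$, with $\chi(u)+\chi(v)=0$ for the ends $u,v$ of every side. The sides form a connected graph with a closed path of length three. Hence $\chi\equiv0$ or $\chi\equiv\frac12$, and the claim follows.

By Lemma \ref{lem:coord}, $(g_2,g_3,\nu)$ are therefore coordinates at $\la^\circ$. The equations $g_2=g_3=0$ define $(\tau_*(\nu),\beta_*(\nu))$.

\emph{Condition (i).} It holds automatically for the triangle. Rescaling $x$ by $4^{1/5}N^{-2/5}$ turns the model of the pentagon into \eqref{cubic}. So (i) says that
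\begin{equation}\label{g}
g_2=-2^{-1/5}a\,N^{-4/5},\qquad g_3=-7\cdot4^{3/5}\,b\,N^{-6/5},
\end{equation}
where $a$ is a pole of $Y$ and $b$ is the associated constant.

\emph{Condition (ii).} We show that it follows from (i) when $\nu=\nu_N$. Each $M_e$ is a constant $C_e$ times a M\"obius map depending only on $\m$. For adjacent sides of a piece, \eqref{vertex} gives $\log|C_eC_{e'}|=O(1+N|g|)$. Both pieces have an odd number of sides, so $\log|C_e|=O(1+N|g|)$.

Write $M_eM_{\bar e}=e^{2Nh_e+2\pi in_e}$ with $|\re n_e|\le1$. Since $\re h_e^\circ=0$, the numbers $n_e/N$ are small. So the point with coordinates $(g,h+\pi in/N)$ lies in the domain of $\Theta_N$, and it is quantised. Its image is an oscillator with framed monodromy $\m$ and exponents $N\nu_N+\partial n$. By Proposition \ref{pro:poles}(b), $\partial n$ is an integer vector with even sum. By the claim above, each $n_e$ is an integer, which is (ii).

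\emph{Location.} Vary \eqref{normal} to first order at $g=0$, with $\nu$ fixed. Modulo terms vanishing to second order at the triple zero,
\[
V_\tau\,d\tau+V_\beta\,d\beta=(x\,dg_2+dg_3)\,(dx/dz)^2 .
\]
When $dg_3=0$, comparing values and first derivatives gives $D\,d\tau=(dx/dz)^3dg_2$. Hence $D\ne0$ and
\[
\tau=\tau_*(\nu)+2^{1/5}\kappa(\nu)\,g_2+O(|g_2|^2+|g_3|).
\]
Apply Theorem \ref{thm:main} with $\mathcal U=\{2^{1/5}|g_2|<\delta,\ |g_3|<\delta,\ |\nu-\nu^\circ|<\delta\}$. By Proposition \ref{pro:limit} and \eqref{g}, we have $g_3=O((1+|a|)^{3/2}N^{-6/5})$. So for small $\delta$ the restriction on $g_3$ follows from the one on $g_2$, and the stated estimate holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
We work in case IV with $N=E$, $\vt=(n,2m+n)$ and $\tau=\alpha$. Passing to subsequences, we may assume that $n/E$ converges.

By \cite[Theorem 1]{MR}, $t$ is a root of $H_{m,n}$ if and only if, for some $b$, the oscillator has monodromy $(-1)^{n+1}$ and its solution $s_0$ is subdominant at the origin. With the normalisation \eqref{sj}, $s_{j+1}-s_{j-1}$ is a multiple of $s_j$, and here $s_4=s_0$. The solutions $s_1$ and $s_3$ are independent. Otherwise $z^{(n-1)/2}e^{-(z+t)^2/2}s_1$ would be entire and $O(z^{-m-1})$. So the relation $(s_4-s_2)+(s_2-s_0)=0$ forces $s_2=s_0$.

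Thus the roots correspond exactly to the oscillators with trivial projective monodromy and
\[
\m(0)=\m(\Sigma_0)=\m(\Sigma_2)=0,\qquad\m(\Sigma_1)=1,\qquad\m(\Sigma_3)=\infty .
\]
This does not depend on $m,n$, so the standing assumption holds.

At the corner $c$ the Stokes lines form the graph $C_1$ of \cite[\S3]{MR}, so the potential is a Boutroux potential with a triple zero. The faces around that zero belong, in cyclic order, to $\Sigma_3,\Sigma_0,\Sigma_1,0,\Sigma_1$. Taking $v_0=\Sigma_3$ we get $(w_j)=(\infty,0,1,0,1)$. Therefore $Y=Y_T$, and Theorem \ref{thm:corner} gives the expansion.

It remains to compute $\kappa$. Write $\nu=n/E$ again. At the corner $z^2V=(z-z_*)^3(z+3z_*+2c)$, and comparing coefficients gives $z_*=(1+3\nu^2-c^4)/(4c(2+c^2))$. In \eqref{kappa} we have $V_{zzz}/6=(4z_*+2c)/z_*^2$ and $D=(4z_*+2c)/z_*$. So
\[
\kappa^5=\frac1{2z_*(4z_*+2c)^2},
\]
which is \eqref{kappaH}. The numbering of the vertices is continuous in $\nu$, and hence so is $\kappa$.

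For $m=n$ the roots are symmetric in the line $e^{i\pi/4}\mathbb R$. So is the limiting set of points $-\kappa a$, which is also symmetric in the line $\kappa\mathbb R$. This set is non-empty and lies in a sector of opening $2\pi/5$, so no non-trivial rotation preserves it. The two lines therefore coincide. At $\nu=1/3$ we have $c^4=4-8/\sqrt3$, and \eqref{kappaH} gives $\kappa^5\approx0.68\,e^{i\pi/4}$. This selects $\arg\kappa=-3\pi/4$.
\end{proof}

\begin{rem}
Theorem \ref{thm:edge} gives the roots along the edges of the elliptic region. Let $\la_1,\dots,\la_4$ be the turning points as numbered in \cite{MR}, and consider the edge on which $\la_3$ and $\la_4$ collide. Since $\m(0)=\m(\Sigma_0)$, the diagonal must join $\Sigma_1$ to $\Sigma_3$, and all four cross-ratios equal $-1$. Up to $O(E^{-2})$, the roots near any point of this edge are the solutions of
\[
\frac E{\pi i}\int_{\la_3}^{\la_4}\sqrt V\,dz=j+\tfrac12,\qquad
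\frac E{\pi i}\int_{\la_2}^{\la_3}\sqrt V\,dz=k+\tfrac12+\frac{\Omega(j+\frac12)}{2\pi i},
\]
with integers $j,k\ge0$. The second path passes above the origin, and the branches are chosen so that the left sides have positive real part. The other two equations in \eqref{BS} follow from these by the residue theorem.
\end{rem}

\appendix
\section{Airy and Weber Functions}

For a simple zero, rescale the model to $u''=Xu$ and put $\omega=e^{2\pi i/3}$. On the side from $v_0$ to $v_1$ we have $F_e=e^{-i\pi/6}\mathrm{Ai}(\omega^2X)/\mathrm{Ai}(X)$. The identity $\mathrm{Ai}(X)+\omega\mathrm{Ai}(\omega X)+\omega^2\mathrm{Ai}(\omega^2X)=0$ gives $F_e(v_2)=-i$. The other sides follow by rotation.

For a double zero put $X=\sqrt{2N}\,x$, $\ell=NZ_d$ and $\mu=\ell-\frac12$. The model becomes $u''=(X^2/4-\ell)u$. In terms of parabolic cylinder functions,
\[
u_0=D_\mu(X),\quad u_1=D_{-\mu-1}(-iX),\quad u_2=D_\mu(-X),\quad u_3=D_{-\mu-1}(iX),
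\]
where $D_\mu(X)\sim X^\mu e^{-X^2/4}$. The connection formula is
\[
u_0=\frac{\Gamma(\ell+\frac12)}{\sqrt{2\pi}}\bigl(e^{i\pi\mu/2}u_3+e^{-i\pi\mu/2}u_1\bigr),
\]
and the formula for $u_2$ is obtained by exchanging $u_1$ and $u_3$. For $\re\ell\ge0$ the Gamma factor is finite, so $u_1$ and $u_3$ are independent. The ratio $u_3/u_1$ has the value $-e^{-i\pi\mu}$ at $v_0$ and $-e^{i\pi\mu}$ at $v_2$. Hence the cross-ratio of the diagonal is $e^{2\pi i\ell}$.

We also have
\[
2\int_{2\sqrt\ell}^X\sqrt{X^2/4-\ell}\;dX=\tfrac12X^2-2\ell\log X+\ell\log\ell-\ell+o(1).
\]
Let $e$ be the side from $v_0$ to $v_1$, which precedes $d$. Let $e'$ be the side from $v_3$ to $v_0$, which follows $d$. Then
\[
F_e=\ell^\ell e^{-\ell}e^{-i\pi(\mu+1)/2}\,\frac{u_1}{u_0},\qquad
\frac1{F_{e'}}=\ell^\ell e^{-\ell}e^{i\pi(\mu+1)/2}\,\frac{u_3}{u_0}.
\]
The connection formula gives $F_e(v_3)=-ie^{-\Omega(\ell)}$ and $F_{e'}(v_1)=-ie^{\Omega(\ell)}$. The other two sides follow from the symmetry $X\mapsto-X$.

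\end{document}
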